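\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\sla}[1]{{\not\! #1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Regulator-Independent Anomalous Amplitudes with a Non-Unit Axial Coupling in the Spectral Quark Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the spectral axial couplings $g_A(\omega)$ for which all pion amplitudes of the Spectral Quark Model, with any number of legs, are independent of the auxiliary cutoff and of the momentum routing. Six moment conditions are necessary and sufficient. When they hold, the effective action is that of free massless quarks plus a convergent, chirally invariant functional. The non-abelian anomaly and the gauged Wess-Zumino-Witten term are then those of QCD, with no counterterm involving the pion. The earlier proposal $g_A\propto\omega^n$ violates these conditions: it transfers the ambiguity of the vector Ward identity to the $\pi^0\to\gamma\gamma$ amplitude. We construct couplings that satisfy all six conditions and also a short distance constraint of QCD which the model with $g_A=1$ always violates.
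\end{abstract}

\maketitle

\section{Introduction}

Chiral quark models \cite{NJL,MG} describe the light hadrons through quark loops from which the high momenta have been removed. This removal is hard to reconcile with the chiral anomaly \cite{ABJ}, since a finite cutoff spoils the normalization of the decay $\pi^0\to\gamma\gamma$ \cite{Blin}. If the cutoff is sent to infinity, the axial-vector-vector triangle retains a surface term that depends on the routing of the loop momentum \cite{TJG}.

The difficulty grows when the quark axial coupling $g_A$ differs from one. The pion then has a derivative coupling, and surface terms enter its amplitudes. In the Nambu--Jona-Lasinio model this puts the anomalous low energy theorems at risk \cite{Waka}. They can be restored by a suitable definition of the anomalous action, including counterterms \cite{BP,RAS}, or by adjusting the surface terms to the desired answer \cite{OKH}. Such adjustments remain in use \cite{Volkov}.

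The Spectral Quark Model (SQM) of Ruiz Arriola and Broniowski \cite{RAB} averages the quark loop over a spectral mass $\omega$, with a weight whose positive moments vanish. Its vertices are obtained with the gauge technique \cite{DW}. For $g_A=1$, Meg\'{\i}as, Ruiz Arriola, Salcedo and Broniowski \cite{Megias} showed that the pion dependent part of the action is finite and that the model has the QCD anomaly and the Wess-Zumino-Witten (WZW) term \cite{WZW}.

Ferreira and Mota \cite{FM} introduced a coupling $g_A(\omega)$ that depends on the spectral mass, and asked whether it can free the anomaly from ambiguities. They studied the triangle with a sharp cutoff. They concluded that $g_A=\alpha\omega$ or $g_A=\alpha\omega^2$ gives an unambiguous amplitude, with conserved vector currents and an anomalous axial current.

Here we settle their question for all amplitudes at one quark loop in the chiral limit. Write $\av{F}$ for the spectral average of $F(\omega)$. We obtain the following results.

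(i) The conclusion of Ref.~\cite{FM} holds for the vector Ward identity only. With that choice of $g_A$, the $\pi^0\to\gamma\gamma$ amplitude can be given any value by a change of routing. No axial vertex of the gauge technique makes both quantities unambiguous.

(ii) All amplitudes with at least one pion leg are independent of the regularization if and only if
\begin{equation}
\begin{gathered}
\av{g_A}=\av{g_A^2}=\av{g_A^3}=\av{g_A^4}=1,\\
\av{\omega^2g_A}=\av{\omega^2g_A^2}=0 .
\end{gathered}
\label{C}
\end{equation}

(iii) Under Eq.~(\ref{C}) these amplitudes obey the vector Ward identities automatically, and the model has the full non-abelian anomaly and the gauged WZW term. The only remaining freedom is in the contact terms of free massless quarks. This extends the result of Ref.~\cite{Megias} to $g_A\neq1$.

(iv) For $g_A=1$ the transverse part of the triangle contains a $1/Q^4$ term that QCD forbids. We give explicit solutions of Eq.~(\ref{C}) that remove it, for any prescribed on-shell axial coupling.

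Section II defines the model and its regularizations. The triangle is computed in section III, and the conditions (\ref{C}) are derived in section IV. Section V treats the non-abelian anomaly, section VI the short distance behavior, and section VII contains the conclusions.

\section{The Model}

We work in Euclidean space, with Hermitian Dirac matrices and $\tr\gamma_5\gamma_\mu\gamma_\nu\gamma_\rho\gamma_\sigma=4\epsilon_{\mu\nu\rho\sigma}$. We write $\int_p=\int d^4p/(2\pi)^4$, and $\epsilon(\mu,\nu,r,s)=\epsilon_{\mu\nu\alpha\beta}r_\alpha s_\beta$, with similar notation for other contractions. The quark propagator is $\av{S(p)}$, where
\begin{equation}
S(p)=\frac1{i\sla p+\omega},\qquad \av{F}=\int_{\mathcal C} d\omega\,\rho(\omega)F(\omega).
\end{equation}
The usual spectral conditions \cite{RAB} include
\begin{equation}
\av1=1,\qquad\av{\omega^2}=\av{\omega^4}=0 .
\label{spec}
\end{equation}
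We abbreviate $g=g_A(\omega)$ and $\eta=g-1$. Throughout we assume that, on the contour,
\begin{equation}
\begin{gathered}
\operatorname{Re}\omega^2\ge c|\omega|^2,\quad|\omega|\ge m_0,\quad|g|\le C|\omega|,\\
\int_{\mathcal C}|d\omega|\,|\rho(\omega)|\,|\omega|^{4+\varepsilon}<\infty ,
\end{gathered}
\label{H}
\end{equation}
for some $c,m_0,C>0$ and $0<\varepsilon<1$. Bounded couplings are included, as are discrete weights. Section VI verifies Eq.~(\ref{H}) for the vector meson dominance weight. In estimates, $C$ denotes a constant that may change from line to line.

To treat all numbers of legs at once we use an action. Let $U=e^{2i\phi}\in SU(N_f)$, $N_f\ge2$, be the pion field, and let $v_\mu$ and $a_\mu$ be Hermitian sources, with $a_\mu$ traceless. Put $P_{R,L}=(1\pm\gamma_5)/2$ and $\nabla_\mu U=\partial_\mu U-i(v_\mu-a_\mu)U+iU(v_\mu+a_\mu)$. We add to the Dirac operator of Ref.~\cite{Megias} the axial coupling of Manohar and Georgi \cite{MG}, with an $\omega$ dependent strength:
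\begin{align}
D={}&\sla\partial-i(\sla v+\sla a\gamma_5)+\omega(UP_R+U^\dagger P_L)\nonumber\\
&-\frac\eta2\gamma_\mu\big(U^\dagger\nabla_\mu U\,P_R+U\nabla_\mu U^\dagger P_L\big).
\label{D}
\end{align}
Under the local transformation $U\to LUR^\dagger$, accompanied by the gauge transformations of $v\pm a$, one has
\begin{equation}
D\to(LP_R+RP_L)\,D\,(RP_R+LP_L)^{-1}.
\label{cov}
\end{equation}
Hence all open quark line Ward-Takahashi identities hold for any $g$. The effective action is $W=-N_c\av{\Tr\log D}$, understood as a formal series in $\phi$, $v$, $a$ with the constant term dropped. By amplitudes we mean its off-shell vertex functions.

For an incoming momentum $k$, the terms of $D$ linear in $a$ and $\phi$ are
\begin{equation}
-i\big[g\sla a+i\phi\,(\eta\sla k+2i\omega)\big]\gamma_5 .
\label{lin}
\end{equation}
Attaching the Goldstone pole, $i\phi=-k\cdot a/k^2$, gives the axial vertex
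\begin{equation}
\Gamma_\rho=\Big[g\gamma_\rho-\frac{k_\rho}{k^2}(\eta\sla k+2i\omega)\Big]\gamma_5 .
\label{vertex}
\end{equation}
This is the Euclidean form of the vertex of Ref.~\cite{FM}. It satisfies
\begin{equation}
ik_\rho\Gamma_\rho=S^{-1}(p+k)\gamma_5+\gamma_5S^{-1}(p).
\label{AWI}
\end{equation}

Every graph of $W$ has an integrand
\begin{equation}
I(p)=\tr\prod_{i=1}^nV_i\,S(p+k_i),\quad V_i=V_i^0+\omega V_i^1+\eta V_i^2 .
\label{I}
\end{equation}
The matrices $V_i^{0,1,2}$ do not depend on $p$ or $\omega$. The $V_i^1$ are even in the Dirac matrices, and the others are odd. A vertex with a pion leg has $V_i^0=0$.

A \emph{regularization} assigns to each graph the value $\int_pR(p/\Lambda)\av{I(p+b)}$. Here $R$ is a bounded function of compact support, equal to one near the origin. The routing vector $b$ is a linear combination of the external momenta, chosen graph by graph. The sharp cutoff is a special case. An amplitude is \emph{regulator independent} if its limit $\Lambda\to\infty$ exists and is the same for all $R$ and all routings.

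We shall need the large $p$ expansion of Eq.~(\ref{I}), uniformly along the contour. It follows from
\begin{equation}
V S(p+k)=V\frac1{i\sla p}\sum_{j\ge0}\Big[-(i\sla k+\omega)\frac1{i\sla p}\Big]^j .
\label{geo}
\end{equation}
Let $I^{(d)}$ be the resulting term of degree $-d$ in $p$. Each factor $1/\sla p$ comes with one factor $V$ or $i\sla k+\omega$. Therefore $I^{(d)}$ is a polynomial in $(\omega,\eta)$ of total degree at most $d$. It is even in $\omega$, because the trace of an odd number of Dirac matrices vanishes. For bounded external momenta,
\begin{equation}
|I|\le C,\qquad\Big|I-\sum_{d=1}^4I^{(d)}\Big|\le C\Big(\frac{|\omega|}{|p|}\Big)^{4+\varepsilon}.
\label{est}
\end{equation}

To prove this, note that Eq.~(\ref{H}) gives $\|V_i\|\le C|\omega|$, $\|i\sla k_i+\omega\|\le C|\omega|$ and $\|S\|\le C/|\omega|$. The first bound follows. For $|p|\ge K|\omega|$, with $K$ large, the series (\ref{geo}) converges geometrically and the remainder is at most $C|\omega/p|^5$. For $|p|<K|\omega|$, the first bound and $|I^{(d)}|\le C|\omega/p|^d$ give the second one. The same proof applies to complex $k_i$ near zero, since the real part of $(p+k_i)^2+\omega^2$ then stays above a fixed multiple of $p^2+|\omega|^2$.

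By Eq.~(\ref{H}), the remainder in Eq.~(\ref{est}) is absolutely integrable in $\omega$ and at large $p$. This justifies all exchanges of limits and spectral averages below.

\section{The Triangle Amplitude}

Let $q=q_1+q_2$ and $E_{\mu\nu}=\epsilon(\mu,\nu,q_1,q_2)$. Omitting color and flavor factors, the axial-vector-vector amplitude is
\begin{align}
T_{\rho\mu\nu}={}&\Big\langle\int_p\tr\big[\Gamma_\rho S(p+q_1)\gamma_\mu S(p)\gamma_\nu S(p-q_2)\big]\Big\rangle\nonumber\\
&+\text{crossed},
\label{T}
\end{align}
with $k=-q$ in Eq.~(\ref{vertex}). In this section the cutoff is a sphere. We shift the direct integrand by $b=\beta(q_2-q_1)$ and the crossed one by $-b$, which preserves Bose symmetry. The routing of Ref.~\cite{FM} is $\beta=0$. We denote by $t_{\rho\mu\nu}$ and $P_{\mu\nu}$ the two triangles at fixed $\omega$ with $\Gamma_\rho$ replaced by $\gamma_\rho\gamma_5$ and by $\gamma_5$.

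All the surface terms come from the function
\begin{equation}
F_{\mu\nu}(p;r)=\frac{\epsilon(\mu,\nu,p,r)}{(p^2+\omega^2)((p+r)^2+\omega^2)} .
\end{equation}
Its integral over a ball centered at $p=0$ vanishes by symmetry. Gauss' theorem then gives
\begin{equation}
\int_{|p|<\Lambda}\frac{d^4p}{(2\pi)^4}F_{\mu\nu}(p+b;r)\to\frac{\epsilon(\mu,\nu,b,r)}{32\pi^2}.
\label{surf}
\end{equation}

Contract Eq.~(\ref{T}) with $iq_\rho$ and use Eq.~(\ref{AWI}). The direct integrand becomes $4[F_{\mu\nu}(p;q_1)-F_{\mu\nu}(p;-q_2)]$, whose integral is $\epsilon(\mu,\nu,b,q)/8\pi^2$. Adding the crossed graph, we find
\begin{equation}
iq_\rho T_{\rho\mu\nu}=-\frac{\beta}{2\pi^2}E_{\mu\nu}.
\label{div}
\end{equation}
The coupling $g$ has dropped out. Only Eq.~(\ref{AWI}) was used, so this result holds for every vertex that solves it, whatever its transverse part.

Contraction of $t_{\rho\mu\nu}$ with $iq_{1\mu}$ gives the direct and crossed integrands
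\begin{align*}
&4[F_{\rho\nu}(p+q_1;-q)-F_{\rho\nu}(p;-q_2)],\\
&4[F_{\rho\nu}(p+q_2;-q_2)-F_{\rho\nu}(p+q_2;-q)].
\end{align*}
With the shifts $b$ and $-b$, Eq.~(\ref{surf}) yields the familiar relation \cite{TJG}
\begin{equation}
iq_{1\mu}t_{\rho\mu\nu}=-\frac{1-\beta}{4\pi^2}E_{\rho\nu}.
\label{vdiv}
\end{equation}

The pseudoscalar triangle converges, each graph having the numerator $4\omega E_{\mu\nu}$. Feynman parameters give $2\omega P_{\mu\nu}=\mathcal KE_{\mu\nu}/2\pi^2$, where
\begin{equation}
\mathcal K=\int_{\substack{x,y\ge0\\x+y\le1}}\frac{2\omega^2\,dx\,dy}{\omega^2+xyq^2+(1-x-y)(xq_1^2+yq_2^2)} .
\end{equation}
At zero momenta $\mathcal K=1$. Since $i\sla q\gamma_5=iq_\rho\Gamma_\rho+2\omega\gamma_5$, we also have $iq_\rho t_{\rho\mu\nu}=(\mathcal K-\beta)E_{\mu\nu}/2\pi^2$. Inserting the vertex (\ref{vertex}), we obtain for all Euclidean momenta
\begin{equation}
T_{\rho\mu\nu}=\av{g\,t_{\rho\mu\nu}}+\frac{i}{2\pi^2}\frac{q_\rho}{q^2}E_{\mu\nu}\big[\av{g\mathcal K}-\beta\av\eta\big].
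\label{Texact}
\end{equation}

Consider now any Lorentz and parity covariant, Bose symmetric amplitude that is analytic at low momenta except for the pion pole. Its leading terms must be
\begin{equation}
T_{\rho\mu\nu}\simeq\frac{i\mathcal R}{2\pi^2}\frac{q_\rho}{q^2}E_{\mu\nu}+\frac{i\mathcal V}{4\pi^2}\epsilon(\rho,\mu,\nu,q_1-q_2).
\label{low}
\end{equation}
The residue $\mathcal R$ is the $\pi^0\to\gamma\gamma$ amplitude in units of its QCD value. The number $\mathcal V$ measures the violation of the vector Ward identity, since $iq_{1\mu}T_{\rho\mu\nu}\simeq-\mathcal VE_{\rho\nu}/4\pi^2$. As in the Sutherland-Veltman argument \cite{SV}, we contract with $iq_\rho$. Comparison with Eq.~(\ref{div}) gives
\begin{equation}
\mathcal R-\mathcal V=\beta .
\label{nogo}
\end{equation}
Thus \emph{no solution of Eq.~(\ref{AWI}) makes both $\mathcal R$ and $\mathcal V$ independent of the routing}. This includes solutions with momentum dependent couplings or tensor structures.

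For the vertex (\ref{vertex}), Eqs.~(\ref{vdiv}) and (\ref{Texact}) give
\begin{equation}
\mathcal V=\av g(1-\beta),\qquad\mathcal R=\av g+\beta\,(1-\av g).
\label{RV}
\end{equation}
The couplings proposed in Ref.~\cite{FM} have $\av g=0$. Then $\mathcal V=0$ for every routing, as found there, but $\mathcal R=\beta$ is arbitrary. This is the only value of $\av g$ for which vector current conservation fails to determine the decay amplitude.

At $\beta=0$ both the decay amplitude and the divergence (\ref{div}) then vanish. This can be seen in Ref.~\cite{FM} itself. The two terms that survive on the right of its axial identity cancel, by the expression for $2mT_{\mu\nu}$ given there. Because the pion pole is included in $T_{\rho\mu\nu}$, the first of these terms is not an explicit breaking that could be discarded in the chiral limit.

The opposite choice is $\av g=1$. It gives $\mathcal R=1$ for every routing and confines the ambiguity to a polynomial. We now determine when the same happens for all amplitudes.

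\section{Spectral Conditions for the Axial Coupling}

Given Eq.~(\ref{spec}), the conditions (\ref{C}) are equivalent to
\begin{equation}
\av{\omega^j\eta^l}=0\quad\text{for $j$ even, }1\le j+l\le4 .
\label{C2}
\end{equation}
These are exactly the nonconstant monomials allowed in $I^{(1)},\dots,I^{(4)}$. Let $I_0$ be the integrand (\ref{I}) at $\omega=\eta=0$. If Eq.~(\ref{C2}) holds, then $\av{I^{(d)}}=I_0^{(d)}$ for $d\le4$, and Eq.~(\ref{est}) gives
\begin{equation}
|\av{I(p)}-I_0(p)|\le C|p|^{-4-\varepsilon}\quad\text{at large }p .
\label{conv}
\end{equation}
A graph with a pion leg has $I_0=0$. Its averaged integrand is therefore bounded and absolutely integrable. By dominated convergence, neither $R$ nor $b$ affects the limit. This proves sufficiency.

For the converse, assume that the amplitudes with one pion leg and at most three current legs are regulator independent. We use the following observation. If the leading term of an averaged integrand is nonzero and homogeneous of degree $-d\ge-4$, the amplitude depends on $R$. Indeed, add to $R$ a function $\chi$, supported away from the origin, whose integral against this term is nonzero. The amplitude changes by $\Lambda^{4-d}$ times a quantity with a nonzero limit.

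We begin with the pion--axial two point function, with both legs along $\tau_3$. With $p'=p+k$, its integrand is
\begin{align}
I_\mu&=\tr\big[(\eta\sla k+2i\omega)\gamma_5S(p)\,g\gamma_\mu\gamma_5S(p')\big]\nonumber\\
&=-4g\,\frac{\eta\,(N_\mu+\omega^2k_\mu)+2\omega^2k_\mu}{(p^2+\omega^2)(p'^2+\omega^2)},
\label{two}
\end{align}
where $N_\mu=(k\cdot p)p'_\mu+(k\cdot p')p_\mu-(p\cdot p')k_\mu$. The term of degree $-2$ forces $\av{\eta g}=0$. This removes all terms of order $\omega^0$. The leading remaining term is $-4$ times
\begin{equation}
\av{\omega^2\eta g}\Big[\frac{3k_\mu}{p^4}-\frac{4(k\cdot p)p_\mu}{p^6}\Big]+2\av{\omega^2g}\frac{k_\mu}{p^4}.
\end{equation}
The two tensor structures are independent, so $\av{\omega^2\eta g}=\av{\omega^2g}=0$. This is the second line of Eq.~(\ref{C}).

Next take the amplitudes of a pion with two vector currents and with two axial currents, with flavors $\tau_1,\tau_2,\tau_3$. Change the routing of just one triangle graph by $b$. Only its term of degree $-3$ responds. Up to a sign, the Dirac trace in this term is that of $q_\rho t_{\rho\mu\nu}$. By the computation leading to Eq.~(\ref{div}), the two amplitudes change by nonzero multiples of $\av\eta\,\epsilon(\mu,\nu,b,k)$ and $\av{\eta g^2}\,\epsilon(\mu,\nu,b,k)$. Taking $b$ to be one of the current momenta, we conclude that $\av\eta=\av{\eta g^2}=0$.

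Finally, take a pion of momentum $k$ and three axial currents, all along $\tau_3$, and contract each current index with $k$. Only the six box graphs contribute. They have the same leading term, a nonzero multiple of
\begin{equation}
\av{\eta g^3}\,\frac{\tr(\sla k\sla p)^4}{p^8}.
\end{equation}
The trace does not vanish for $p$ parallel to $k$, so $\av{\eta g^3}=0$. Since $\av{\eta g^{n-1}}=\av{g^n}-\av{g^{n-1}}$, we have obtained the first line of Eq.~(\ref{C}).

We have thus shown that \emph{under Eqs.~(\ref{spec}) and (\ref{H}), all amplitudes with a pion leg are regulator independent if and only if Eq.~(\ref{C}) holds}. No constant $g\ne1$ satisfies it. The simplest nontrivial solution is
\begin{equation}
g_A(\omega)=1+\alpha\omega ,
\end{equation}
for which the standard conditions $\av{\omega^n}=0$, $n=1,\dots,4$, suffice. The idea of Ref.~\cite{FM} therefore works when it is applied to $g_A-1$ instead of $g_A$.

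Equation (\ref{two}) also gives the pion decay constant $f$. To first order in $k$,
\begin{equation}
I_\mu=4\eta g\,k_\alpha\frac{\partial}{\partial p_\alpha}\frac{p_\mu}{p^2+\omega^2}-\frac{8g^2\omega^2k_\mu}{(p^2+\omega^2)^2}.
\end{equation}
Under Eq.~(\ref{C}) the average of the first term integrates to zero. The known formula for $g=1$ \cite{RAB,Megias} therefore becomes
\begin{equation}
f^2=-\frac{N_c}{4\pi^2}\av{g^2\omega^2\log\omega^2}=\frac{N_c}{4\pi^2}\int_0^\infty\! d\tau\Big\langle\frac{g^2\omega^2}{\omega^2+\tau}\Big\rangle .
\label{f}
\end{equation}

\section{The Chiral Anomaly}

Assume Eq.~(\ref{C}). Define $\widehat W[U,v,a]$ by assigning to each graph the value $\int_p(\av I-I_0)$. We take nonexceptional momenta, meaning that no nonempty proper subset of them sums to zero. The massless propagators in $I_0$ then have distinct, integrable singularities. By Eq.~(\ref{conv}), all these integrals converge absolutely. In any regularization, up to terms that vanish as $\Lambda\to\infty$,
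\begin{equation}
W[U,v,a]=W_0[v,a]+\widehat W[U,v,a],
\label{main}
\end{equation}
where $W_0$ is the regularized action of free massless quarks. It involves neither $U$, nor $\rho$, nor $g$.

We show that $\widehat W$ is invariant under all local chiral transformations. Write $D=S^{-1}+X$ and $G=\sum_{n\ge0}(-SX)^nS$, so that $DG=GD=1$ order by order in the fields. The infinitesimal form of Eq.~(\ref{cov}) is
\begin{equation}
\delta X=\bar\Theta D-D\Theta,
\end{equation}
with $\Theta=i(\theta_V+\theta_A\gamma_5)$ and $\bar\Theta=i(\theta_V-\theta_A\gamma_5)$. The vertices contained in $\delta X$ and in $X\Theta$ are again of the form (\ref{I}), so Eq.~(\ref{conv}) applies to graphs containing them.

After the average and the subtraction of $I_0$, we may therefore shift $p$ and move vertices cyclically around the loop. The variation of $\Tr\log D$ is then $\Tr(\delta X\,G)$. Now use the operator identity
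\begin{equation}
\delta X\,G=\bar\Theta-\Theta+[\Theta G,S^{-1}]+[\Theta G,X].
\end{equation}
The term $\bar\Theta-\Theta$ is independent of $\omega$ and $\eta$, and cancels in the subtraction. The first commutator has zero matrix trace at each $p$, because $S^{-1}$ is diagonal in momentum. The second gives pairs of integrands with a vertex $X\Theta$, which have opposite signs and differ only by a shift of $p$. Their convergent integrals cancel. Hence
\begin{equation}
\delta\widehat W=0 .
\label{inv}
\end{equation}
Vector transformations preserve the number of pion legs. It follows that the amplitudes with pions obey the vector Ward identities in every regularization.

All the regulator dependence lies in $W_0$, where it is a local polynomial in the sources. Bardeen \cite{Bardeen} showed that this polynomial can be chosen so that $W_0$ is invariant under Lorentz, parity and local vector transformations. Its axial variation is then, up to a conventional phase,
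\begin{align}
\frac{N_c}{16\pi^2}&\int d^4x\,\epsilon_{\mu\nu\rho\sigma}\tr\theta_A\Big[v_{\mu\nu}v_{\rho\sigma}+\tfrac43\nabla_\mu a_\nu\nabla_\rho a_\sigma\nonumber\\
&+\tfrac{2i}3\{v_{\mu\nu},a_\rho a_\sigma\}+\tfrac{8i}3a_\rho v_{\mu\nu}a_\sigma+\tfrac43a_\mu a_\nu a_\rho a_\sigma\Big].
\label{B}
\end{align}
Here $v_{\mu\nu}$ is the field strength of $v$, and $\nabla_\mu a_\nu=\partial_\mu a_\nu-i[v_\mu,a_\nu]$. By Eqs.~(\ref{main}) and (\ref{inv}), this is the exact variation of $W$, at all momenta and for every $g$ obeying Eq.~(\ref{C}). The choice of polynomial is the same freedom that the current correlators have in QCD. Equation (\ref{nogo}) shows that an axial vertex cannot eliminate it.

It remains to identify the low energy action. Up to a polynomial in the momenta, a graph of $W_0$ equals $\int_p[I_0-\vartheta\sum_{d\le4}I_0^{(d)}]$, where $\vartheta(p)$ is one for $|p|>1$ and zero otherwise. Since $I_0^{(d)}=\av{I^{(d)}}$, the corresponding graph of $W$ is, up to a polynomial,
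\begin{equation}
\int_p\Big\langle I-\vartheta\sum_{d\le4}I^{(d)}\Big\rangle .
\end{equation}
By Eq.~(\ref{est}) this converges uniformly for small complex momenta. The amplitudes of $W$ are therefore analytic at zero, and $W$ has a derivative expansion.

Let $W_\epsilon$ be the part that contains the Levi-Civita tensor and has order four in derivatives and sources. Its variation is Eq.~(\ref{B}). Integrating this along the axial transformation that takes $U$ to $1$ gives
\begin{equation}
W_\epsilon[U,v,a]=W_{\rm WZW}[U,v,a]+W_\epsilon[1,v',a'],
\end{equation}
where $v'$ and $a'$ are the transformed sources. The first term, the integrated anomaly, is by definition the gauged WZW action \cite{WZW}.

The second term vanishes. It is the integral of a single trace four-form, is invariant under vector gauge transformations, and is odd in $a$ by parity. Its part of degree $n=1$ or $3$ in $a$ equals $\frac1n\int\tr(a\wedge J)$, where the functional derivative $J$ is a covariant three-form of degree $n-1$ in $a$. For $n=1$ the only candidate is the covariant exterior derivative of the field strength, which is zero by the Bianchi identity. For $n=3$ the candidates are $a\wedge\nabla a$ and $\nabla a\wedge a$. Both give multiples of the total derivative $d\tr(a\wedge a\wedge a)$. Therefore
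\begin{equation}
W_\epsilon=W_{\rm WZW}.
\end{equation}

In particular, the amplitudes for $\pi^0\to\gamma\gamma$, $\gamma\to3\pi$ and $K^+K^-\to3\pi$ take their QCD low energy values. It was already known that chiral invariance can keep $g_A$ out of the WZW term \cite{BP}. What Eq.~(\ref{C}) adds is that this happens in every regularization, with no surface term to be chosen.

\section{The Axial Coupling at Short Distances}

When one photon is soft, the triangle is described by two functions $w_L(Q^2)$ and $w_T(Q^2)$. They are its longitudinal and transverse parts with respect to the axial current. For a quark of mass $\omega$, with the flavor trace removed, they are \cite{Vain}
\begin{equation}
w_L=2w_T=2N_c\int_0^1\frac{x(1-x)\,dx}{\omega^2+x(1-x)Q^2}.
\end{equation}
In QCD with massless quarks, $w_L=2N_c/Q^2$ exactly. The leading term $N_c/Q^2$ of $w_T$ receives no perturbative corrections \cite{Vain}. Its first power correction is of order $1/Q^6$, up to logarithms \cite{KPPR,Vain}.

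Take $\beta=1$. Equation (\ref{div}) reproduces $w_L$. The pole term in Eq.~(\ref{Texact}) is longitudinal, so
\begin{equation}
w_T=\frac{N_c}{Q^2}\Big[\av g-\int_0^1dx\Big\langle\frac{g\,\omega^2}{\omega^2+x(1-x)Q^2}\Big\rangle\Big].
\label{wT}
\end{equation}
For $\operatorname{Re}r\ge c|r|$ one has, uniformly,
\begin{equation}
\int_0^1\frac{r\,dx}{r+x(1-x)}=-2r\log r+O(|r|^{3/2}).
\end{equation}
Setting $r=\omega^2/Q^2$, we obtain
\begin{equation}
w_T=\frac{N_c\av g}{Q^2}+\frac{2N_c}{Q^4}\Big\langle g\,\omega^2\log\frac{\omega^2}{Q^2}\Big\rangle+O(Q^{-5}).
\label{ope}
\end{equation}
Thus QCD independently requires $\av g=1$ and $\av{g\omega^2}=0$, two of the conditions (\ref{C}). It also requires $\av{g\omega^2\log\omega^2}=0$. For $g=1$, Eq.~(\ref{f}) turns the second term of Eq.~(\ref{ope}) into $-8\pi^2f^2/Q^4$, whatever the spectral function. A coupling $g_A\neq1$ is therefore needed.

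To construct one we use the vector meson dominance weight of Ref.~\cite{RAB}. If $g$ is even in $\omega$, so are all loop integrands, and only the even part of $\rho$ matters. With $\sigma=\omega^2$ and the vector meson mass $M$, it is given by
\begin{equation}
\av F=\frac1{2\pi i}\int\frac{d\sigma}{\sigma}\,z^{5/2}F(\sigma),\qquad z=\frac{M^2}{M^2-4\sigma}.
\end{equation}
We take the contour to consist of the two rays $\sigma=M^2/8+ye^{\pm i\pi/4}$, $y\ge0$, traversed upwards. The measure decays as $|\sigma|^{-7/2}$, so Eq.~(\ref{H}) holds for bounded $g$.

If $F$ is holomorphic to the left of the contour and grows at most as $|\sigma|^2$, closing the contour gives $\av F=F(0)$. Hence Eq.~(\ref{spec}) holds. Moreover, \emph{every bounded $g(\sigma)$ that is holomorphic there and has $g(0)=1$ satisfies all six conditions}. Closing the contour in the same way gives, for $\tau\ge0$,
\begin{equation}
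\Big\langle\frac{g\,\omega^2}{\omega^2+\tau}\Big\rangle=g(-\tau)\Big(1+\frac{4\tau}{M^2}\Big)^{-5/2}.
\label{res}
\end{equation}
The same formula with $g^2$ in place of $g$, inserted in Eq.~(\ref{f}), shows that $f^2>0$ whenever $g$ is real on the negative axis.

Choose $g=\sum_{n=0}^3c_nz^n$, with $\sum_nc_n=1$, and put $s=Q^2/M^2$. Equations (\ref{wT}) and (\ref{res}) give
\begin{equation}
\begin{gathered}
w_T=\frac{N_c}{Q^2}\Big[1-\sum_nc_nJ_n(s)\Big],\\
J_n(s)=\int_0^1\frac{du}{(1+s-su^2)^{n+5/2}} .
\end{gathered}
\end{equation}
To evaluate $J_n$, differentiate the identity $\int_0^1du\,(y-su^2)^{-3/2}=y^{-1}(y-s)^{-1/2}$ a total of $n+1$ times in $y$, and set $y=1+s$. The result is a polynomial in $1/(1+s)$, with
\begin{equation}
J_n=\frac1{(2n+3)s}+\frac1{(2n+1)(2n+3)s^2}+O(s^{-3}).
\end{equation}

The on-shell axial coupling of Ref.~\cite{FM}, normalized to the vector one, is
\begin{equation}
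\bar g=\frac{\av{g/\omega^2}}{\av{1/\omega^2}}=1+\frac25\sum_nnc_n ,
\end{equation}
where we used $\av{z^n/\omega^2}=(4n+10)/M^2$. Given any real $\bar g$ and $\kappa$, we impose
\begin{equation}
\begin{gathered}
\sum_nc_n=1,\qquad\sum_nnc_n=\frac52(\bar g-1),\\
\sum_n\frac{c_n}{2n+3}=0,\qquad\sum_n\frac{c_n}{(2n+1)(2n+3)}=\kappa .
\end{gathered}
\end{equation}
This system has a unique solution. A linear relation among its rows, multiplied by $(2n+1)(2n+3)$, would be a polynomial in $n$ of degree at most three with the four zeros $0,1,2,3$. It would vanish identically, and the relation would be trivial.

The resulting coupling obeys Eq.~(\ref{C}), has $f^2>0$, and gives
\begin{equation}
\begin{gathered}
w_T=\frac{N_c}{Q^2}\Big[1-\kappa\frac{M^4}{Q^4}+O(Q^{-6})\Big],\\
w_T(0)=\frac{5N_c}{3M^2}\,\bar g .
\end{gathered}
\end{equation}
The forbidden $1/Q^4$ term of $w_T$ is absent. The on-shell axial coupling and the coefficient of $1/Q^6$ can both be prescribed freely.

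\section{Conclusions}

We have found the necessary and sufficient conditions for a spectral axial coupling to leave all pion amplitudes of the SQM independent of the cutoff and of the routing. When they hold, these amplitudes are absolutely convergent integrals. They satisfy the vector Ward identities and reproduce the gauged WZW action, and the model has the non-abelian anomaly of QCD at all momenta.

The conditions require $\av{g_A}=1$, whereas the proposal of Ref.~\cite{FM} has $\av{g_A}=0$. That proposal conserves the vector currents for any routing, but leaves the pion lifetime undetermined. By Eq.~(\ref{nogo}), one of the two must depend on the routing. With Eq.~(\ref{C}), the dependence is confined to the contact terms already present for free quarks. We also showed that the operator product expansion of the triangle excludes $g_A=1$ in this model, and we constructed couplings that meet this constraint.

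These results concern one quark loop in the chiral limit, and we have made no fit to data. A coupling $g_A\ne1$ also changes the non-anomalous predictions, such as the pion form factor and the low energy constants. It would be useful to see how far these restrict the solutions of Eq.~(\ref{C}).

\end{document}
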